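\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}{\langle N\rangle}

\begin{document}

\title[Honest times and optional stopping]{Az\'ema's supermartingales and path decompositions by optional stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikeghbali characterized the Az\'ema supermartingales of honest times avoiding stopping times by means of the class $(\Sigma)$, and deduced a path decomposition of Williams' type. We give short proofs of both theorems. The characterization is obtained from the Doob--Meyer decomposition and optional stopping, with no dual projection and no section theorem. The path decomposition is obtained without enlarging the filtration.
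\end{abstract}
\maketitle

\section{Introduction}

The last visit of a process to a set is usually not a stopping time, but once it has occurred its value can be read from the past. Times with this property are called honest. Their study goes back to Az\'ema \cite{azema}, Barlow \cite{barlow} and Jeulin \cite{jeulin}, and is normally carried out with the general theory of processes and enlargements of filtrations.

Let $(\Omega,\F,(\F_t),\PP)$ satisfy the usual assumptions. We take c\`adl\`ag versions of all sub- and supermartingales, and allow stopping times to be infinite. A random time $L$ is \emph{honest} if for every $t$ there is an $\F_t$-measurable variable $\ell_t$ such that $L=\ell_t$ on $\{L<t\}$. Equivalently, for finite $L$, it is the end of an optional set; our proof works with either definition. Az\'ema's supermartingale is
$$Z^L_t=\PP(L>t\mid\F_t).$$
The setting of \cite{nik} is given by two conditions:
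\begin{itemize}
\item[\textbf{(C)}] every $(\F_t)$-martingale is continuous;
\item[\textbf{(A)}] $L$ avoids stopping times: $\PP(L=T)=0$ for every stopping time $T$.
\end{itemize}
We assume \textbf{(C)} throughout. Note that \textbf{(A)} implies $0<L<\infty$ a.s.

\begin{defn}[\cite{yor,nik}]
A nonnegative process $X=N+A$ is of class $(\Sigma)$ if $N$ is a continuous local martingale, $A$ is continuous, adapted and increasing, $N_0=A_0=0$, and $dA$ is carried by $\{t:X_t=0\}$. It is of class $(\Sigma D)$ if it is also of class $(D)$.
\end{defn}

In Section 2 we prove the characterization theorem \cite[Theorem 2.3]{nik}: the processes $1-Z^L$, for $L$ honest and satisfying \textbf{(A)}, are exactly the processes of class $(\Sigma D)$ which tend to $1$. One direction is an optional stopping argument of Az\'ema and Yor \cite[Proposition 2.2]{azemayor}, which we include. The harder direction is to show that $1-Z^L$ is of class $(\Sigma)$. For this, \cite{nik} and \cite{cnp} quote Az\'ema's theorem on the support of the dual predictable projection, and the extension in \cite{li} relies on \cite{jeulin}. The shortest self-contained treatment that we know is in Kardaras \cite[Section 3]{kardaras}. He builds an optional set ending at $L$, gets $Z^L_L=1$ from the section theorem, introduces the dual optional projection, and proves its continuity by the section theorem again. We replace these steps by one observation, used twice: $1-Z^L$ vanishes at a stopping time which, when finite, precedes $L$.

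In Section 3 we prove the path decomposition of \cite[Section 3.2]{nik}, which extends part of Williams' theorem \cite{williams74}. The original proof uses the progressive enlargement formula, Jeulin's theorems on double and on initial enlargement, and the theory of pseudo-stopping times \cite{ny}. Bruss and Yor's concise proof of a related decomposition \cite{brussyor} also uses the enlargement formula. Here the first fragment comes from comparing two measures on rectangles, and the last one from the usual dyadic proof of the strong Markov property.

\section{The characterization of Az\'ema's supermartingales}

\subsection{Honest times and the class $(\Sigma)$}

We begin with the observation announced above.

\begin{lem}\label{before}
Let $L$ be a random time satisfying \textbf{(A)}, and let $X=1-Z^L$. Then $X_t\to X_\infty=1$ a.s. If $T$ is a stopping time with $T\le L$ on $\{T<\infty\}$, then
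$$X_T=\one_{\{T=\infty\}}\quad\text{a.s.}$$
\end{lem}

\begin{proof}
$X$ is a submartingale with values in $[0,1]$ and $\EE X_t=\PP(L\le t)\to1$, so $X_t\to1$. The identity $X_T=\PP(L\le T\mid\F_T)$ is clear for countably valued stopping times, and extends to all stopping times by approximation from above and right continuity. For $T$ as in the statement, \textbf{(A)} shows that $\{L\le T\}$ is a.s. the event $\{T=\infty\}$, which belongs to $\F_T$.
\end{proof}

\begin{thm}\label{char}
\begin{enumerate}
\item Let $X$ be of class $(\Sigma D)$ with $X_t\to X_\infty=1$, and let $L=\sup\{t:X_t=0\}$. Then $L$ is honest, satisfies \textbf{(A)}, and for every stopping time $T$,
\begin{equation}\label{rep}
X_T=\PP(L\le T\mid\F_T).
\end{equation}
In particular $X=1-Z^L$.
\item Let $Z$ be a nonnegative supermartingale with $Z_0=1$. Then $Z=Z^L$ for some honest time $L$ satisfying \textbf{(A)} if and only if $X=1-Z$ is of class $(\Sigma)$ and $X_t\to1$.
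\end{enumerate}
\end{thm}

\begin{proof}
(1). Since $X$ is continuous, starts from $0$ and tends to $1$, we have $L<\infty$ and $X_L=0$. The time $L$ is the end of the optional set $\{X=0\}$, and on $\{L<t\}$ it equals the $\F_t$-measurable variable
$$g_t=\sup\{u\le t:X_u=0\}.$$
Following \cite{azemayor}, put $d=\inf\{t>T:X_t=0\}$. Then $X_d=\one_{\{L\le T\}}$, and $A$ is constant on $[T,d]$. If the bounded stopping times $\sigma_n\uparrow\infty$ reduce $N$, optional stopping therefore gives
$$\EE(X_{d\wedge\sigma_n}\mid\F_T)=X_{T\wedge\sigma_n}.$$
As $X$ is of class $(D)$, we may let $n\to\infty$, and \eqref{rep} follows. Finally,
$$\PP(L=T)\le\PP(L\le T,\,X_T=0)=\EE(X_T;\,X_T=0)=0.$$

(2). If $X=1-Z$ is of class $(\Sigma)$ and tends to $1$, then $0\le X\le1$, so (1) applies.

Conversely, let $X=1-Z^L$ with $L$ honest and satisfying \textbf{(A)}. By Lemma \ref{before}, $X_t\to1$. The Doob--Meyer theorem for bounded submartingales gives $X=N+A$, with $N$ a uniformly integrable martingale, $A$ adapted, right continuous, increasing and integrable, and $N_0=A_0=0$. By \textbf{(C)}, $N$ is continuous.

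\emph{Step 1: $A$ is constant after $L$.} Fix $s\ge0$ and set
$$D=\inf\{q\in\mathbb{Q}:\ q>s,\ \ell_q>s\}.$$
This is a stopping time, because $\{D<t\}$ is the union of the events $\{\ell_q>s\}$ over rational $q\in(s,t)$. Since $\ell_q=L$ whenever $q>L$, we have
$$D=\infty\ \text{ on }\{L\le s\},\qquad s\le D\le L\ \text{ on }\{L>s\}.$$
(If $L$ is given as the end of an optional set, take for $D$ the d\'ebut of that set after $s$.) Lemma \ref{before} gives $X_D=\one_{\{L\le s\}}$. By optional stopping,
$$\EE(A_D-A_s)=\EE X_D-\EE X_s=\PP(L\le s)-\PP(L\le s)=0.$$
Thus $A_\infty=A_s$ a.s. on $\{L\le s\}$. Letting rational $s$ decrease to $L$, we get $A_\infty=A_L$.

\emph{Step 2: $dA$ is carried by $\{X=0\}$ and has no atoms.} For $a\ge0$ let $\tau_a=\inf\{t:A_t>a\}$. If $\tau_a<\infty$, then $A_L=A_\infty>a$, so $\tau_a\le L$. Lebesgue's change of variables (valid for any right continuous $A$) and Lemma \ref{before} give
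$$\EE\int_0^\infty X_t\,dA_t=\int_0^\infty\EE(X_{\tau_a};\,\tau_a<\infty)\,da=0.$$
So $dA$ is carried by $\{X=0\}$. At an atom $t$ of $dA$ we would have $X_t=X_{t-}+\Delta A_t>0$, which is therefore impossible. Hence $X$ is of class $(\Sigma)$.
\end{proof}

\begin{rem}
The support property is due to Az\'ema \cite{azema}, and comparing an increasing process at $s$ and at the next visit to a random set is a familiar device of the general theory. The gain here is that the location of $dA$ and its continuity come together from Lemma \ref{before}, and $X$ is never evaluated at $L$ in the converse.
\end{rem}

\subsection{Two examples}

Let $M$ be a continuous local martingale. In both cases below, Tanaka's formula shows that $X$ satisfies the hypotheses of Theorem \ref{char}(1).

If $M_0=0$ and $\langle M\rangle_\infty=\infty$, let $H_1$ be the hitting time of $1$ and take $X_t=M^+_{t\wedge H_1}$. Then $L$ is the last zero of $M$ before $H_1$.

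If $M\ge0$, $M_t\to0$ and $M_0\ge y>0$, take $X_t=(1-M_t/y)^+$. Then $L$ is the last passage of $M$ at $y$.

\section{Path decompositions}

\subsection{Basic facts about Brownian motion}

A finite random time $\rho$ is a \emph{pseudo-stopping time} if $\EE M_\rho=\EE M_0$ for every bounded martingale $M$ (see \cite{williams02,ny}). We write $\F_L$ for the $\sigma$-field generated by the variables $H_L$ with $H$ optional.

The paths below are continuous and eventually constant. We use the uniform norm, and $\Phi$ denotes a bounded continuous functional of the path. For $x\in[0,1]$, let $Q_x$ be the law of a three-dimensional Bessel process started from $x$ and stopped when it first hits $1$. We need three textbook facts \cite[Chapters V and VI]{revuzyor}.

\begin{itemize}
\item[(a)] (Dubins--Schwarz.) If $M$ is a continuous $(\mathcal G_t)$-local martingale with $M_0=0$, then, possibly on an extended space, $M=\beta_{\langle M\rangle}$ for a Brownian motion $\beta$ independent of $\mathcal G_0$.

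\item[(b)] (Skorokhod, L\'evy.) If $X=N+A$ is of class $(\Sigma)$, then $A_t=-\inf_{s\le t}N_s$. If $\beta$ is a Brownian motion from $0$, then $\beta_u-\inf_{v\le u}\beta_v$ is a reflected Brownian motion.

\item[(c)] If $b$ is a Brownian motion started from $x\in[0,1]$ and stopped on hitting $\{0,1\}$, then
$$\EE(\Phi(b);\,b_\infty=1)=x\,Q_x(\Phi).$$
Moreover $Q_x(\Phi)\to Q_0(\Phi)$ as $x\downarrow0$.
\end{itemize}

Let us recall why (c) holds. For $x=0$ both sides vanish. For $x>0$, under the probability with density $b_\infty/x$, Girsanov's theorem shows that $b$ solves the Bessel equation $db=dB+du/b$ until it hits $1$. For the limit, a path of law $Q_0$, shifted by its hitting time of $x$, has law $Q_x$, and this hitting time tends to $0$ with $x$.

\subsection{A decomposition of Williams' type for $\PP(L\le t\mid\F_t)$}

\begin{thm}\label{decomp}
Let $X=N+A$ be of class $(\Sigma D)$ with $X_t\to1$, and put
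$$L=\sup\{t:X_t=0\},\qquad S_t=\sup_{u\le t}X_u,\qquad \rho=\sup\{t<L:X_t=S_L\}.$$
\begin{enumerate}
\item $X_t=Y_{\qv_t}$, where $Y$ is a reflected Brownian motion started from $0$ and stopped when it first hits $1$. This hitting time is $\qv_\infty$.

\item $\rho$ is a pseudo-stopping time, $\PP(\rho>t\mid\F_t)=1-S_t$, and $X_\rho$ is uniform on $(0,1)$. Given $X_\rho=m$, the process $(Y_{u\wedge\qv_\rho})_{u\ge0}$ is a reflected Brownian motion started from $0$ and stopped when it first hits $m$.

\item The process $(Y_{\qv_L+u})_{u\ge0}$ is independent of $\F_L$ and has law $Q_0$. Thus, given $\F_L$, $(X_{L+t})$ is a three-dimensional Bessel process started from $0$, stopped at $1$, and run with the clock $\qv_{L+t}-\qv_L$.
\end{enumerate}
\end{thm}

\begin{rem}
Two points of wording differ from \cite{nik}. There the hypothesis reads ``class $(\Sigma)$'', but the statement also invokes $X=1-Z^L$, which forces class $(D)$. This cannot be dropped: consider a reflected Brownian motion stopped at its first return to $1$ after reaching $2$. Also, (1) is worded there for $X$ stopped at $\rho$. Since $X_\rho<1$, it must be read as a statement about the whole path, of which that is the initial piece; this is what is proved there.
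\end{rem}

\begin{proof}
(1). We argue as in \cite{nik}. By (a) and (b), $X_t=R_{\qv_t}$ for a reflected Brownian motion $R$. By \eqref{rep}, $X\le1$, so $R\le1$ on $[0,\qv_\infty)$. Now $R$ hits $1$ in finite time and exceeds $1$ immediately afterwards, so $\qv_\infty$ is at most this hitting time. Since $X_t\to1$, the two times are equal. Let $Y$ be $R$ stopped at that time.

(2). Since $L>0$ and $X_L=0$, the time $\rho$ is the last point of $[0,L]$ at which $X$ equals $S_L$. Fix $t$ and, as in \cite{ny}, let $\tau=\inf\{u\ge t:X_u\ge S_t\}$. Then $X_\tau=S_t$. The maximum of $X$ over $[0,L]$ is attained at some time in $[t,L]$ exactly when $\tau\le L$, so $\{\rho<t\}=\{L<\tau\}$. By \eqref{rep} and \textbf{(A)},
$$\PP(\rho<t\mid\F_t)=\EE(X_\tau\mid\F_t)=S_t.$$
As $t\mapsto\EE S_t$ is continuous, the law of $\rho$ has no atoms. Hence $\PP(\rho>t\mid\F_t)=1-S_t$.

For $0<m<1$ let $T_m$ be the hitting time of $m$ by $X$. It is positive and finite, and $\{T_m>t\}=\{S_t<m\}$. For $B\in\F_t$ we thus have
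$$\PP(B,\,\rho>t)=\EE(1-S_t;\,B)=\int_0^1\PP(B,\,T_m>t)\,dm.$$
The rectangles $(t,\infty)\times B$ form a $\pi$-system generating the predictable $\sigma$-field of $(0,\infty)\times\Omega$. Therefore, for every bounded predictable $H$,
\begin{equation}\label{mix}
\EE H_\rho=\int_0^1\EE H_{T_m}\,dm.
\end{equation}
A bounded martingale $M$ is predictable by \textbf{(C)}, so \eqref{mix} gives $\EE M_\rho=\EE M_0$.

Next take $H_t=f(X_t)\,\Phi(Y_{\cdot\wedge\qv_t})$ with $f$ bounded and continuous. This process is continuous. It is adapted because $Y_{u\wedge\qv_t}=X_{\gamma_u\wedge t}$, where $\gamma_u=\inf\{s:\qv_s>u\}$. Since $\qv_{T_m}$ is the hitting time $\theta_m$ of $m$ by $Y$, formula \eqref{mix} reads
$$\EE\big[f(X_\rho)\,\Phi(Y_{\cdot\wedge\qv_\rho})\big]=\int_0^1f(m)\,\EE\,\Phi(Y_{\cdot\wedge\theta_m})\,dm.$$
This gives both the law of $X_\rho$ and the conditional law of the path.

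(3). Write $W^t_u=Y_{\qv_t+u}$, and first fix $t$. Apply (a) to $N_{t+\cdot}-N_t$ in the filtration $(\F_{t+\cdot})$. The process $A$ is constant from $t$ until $X$ is next at zero, and $Y$ is absorbed at $1$. So, given $\F_t$, the path $W^t$ stopped at its first zero is a Brownian motion $b$ started from $X_t$ and stopped on hitting $\{0,1\}$. The event $\{L<t\}$ is $\{b_\infty=1\}$, and on it $W^t=b$. By (c),
$$\EE\big(\Phi(W^t)\one_{\{L<t\}}\mid\F_t\big)=X_t\,Q_{X_t}(\Phi)=\EE\big(Q_{X_t}(\Phi)\one_{\{L<t\}}\mid\F_t\big).$$
On $\{L<t\}$ we have $H_L=H_{g_t}$, and $H_{g_t}$ is $\F_t$-measurable if $H$ is optional. Hence every event of $\F_L$ agrees on $\{L<t\}$ with an event of $\F_t$, and so
\begin{equation}\label{after}
\EE\big(\Phi(W^t);\,G\big)=\EE\big(Q_{X_t}(\Phi);\,G\big)\qquad\text{for }G\in\F_L,\ G\subset\{L<t\}.
\end{equation}

Let $\lambda_n$ be the first multiple of $2^{-n}$ strictly greater than $L$, and let $B\in\F_L$. Apply \eqref{after} to $G=B\cap\{\lambda_n=t\}$ and sum over the possible values of $t$:
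$$\EE\big(\Phi(W^{\lambda_n});\,B\big)=\EE\big(Q_{X_{\lambda_n}}(\Phi);\,B\big).$$
As $n\to\infty$, $W^{\lambda_n}\to W^L$ uniformly, because $Y$ is uniformly continuous, and $X_{\lambda_n}\to X_L=0$. By (c) and bounded convergence,
$$\EE\big(\Phi(W^L);\,B\big)=Q_0(\Phi)\,\PP(B).\qedhere$$
\end{proof}

\begin{rem}
Formula \eqref{mix} is a case of a formula that Nikeghbali and Yor \cite{ny} derive from the dual projection of $\rho$; a similar identity is used in \cite{brussyor}. The idea behind (3), that after a last exit a process is conditioned not to return, is classical for Markov processes \cite{msw,ps}. Here it is only needed at deterministic times, where it reduces to (c).
\end{rem}

\subsection{The Brownian case}

Let $B$ be a Brownian motion from $0$, let $H_1$ be its hitting time of $1$, and take $X_t=B^+_{t\wedge H_1}$. On $[L,H_1]$ the clock $\qv$ runs at unit speed, so (3) says that this piece of $B$ is a three-dimensional Bessel process independent of $\F_L$. Formula \eqref{mix}, with $H_t=f(B_t)\Phi(B_{\cdot\wedge t})$, says that $B$ up to $\rho$ has the law of a Brownian motion run until it hits an independent uniform level. These are the last and the first fragments of Williams' decomposition \cite{williams74}. The fragment between $\rho$ and $L$ is not part of Theorem \ref{decomp}, and we do not treat it here.

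\end{document}
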